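\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\indeg}{\operatorname{in}}
\newcommand{\outdeg}{\operatorname{out}}
\newcommand{\CT}{\operatorname{CT}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\begin{document}
\title[Log-concavity for lattice path matroid polytopes]{On lattice path matroid polytopes: log-concavity of the $h^*$-vector and flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $h^*$-vector of a lattice path matroid polytope is ultra log-concave whenever the diagram of the matroid contains no $2\times 3$ or $3\times 2$ rectangle. This proves the unimodality conjecture of De Loera, Haws and K\"oppe for a class containing all snakes and their direct sums. The same change of variables yields a positive formula for the $h^*$-polynomial of every unit flow polytope, and shows that it is ultra log-concave too. As applications we prove log-concavity for the Eulerian polynomials of all labeled strongly planar posets, and construct flow polytopes whose $h^*$-polynomials have non-real roots.
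\end{abstract}

\maketitle

\section{Introduction}

Our matroid terminology follows~\cite{Ox}. The \emph{basis polytope} $P_M$ of a matroid $M$ on $\{1,\dots,n\}$ is the convex hull in $\R^n$ of the indicator vectors of its bases. For a $d$-dimensional lattice polytope $P$, let $L_P(t)$ be the number of integer points in $tP$. The \emph{$h^*$-polynomial} of $P$ is defined by
$$\sum_{t\ge0}L_P(t)z^t=\frac{h^*_P(z)}{(1-z)^{d+1}},$$
and its coefficients form the \emph{$h^*$-vector}. A polynomial $h_0+h_1z+\dots+h_mz^m$ with nonnegative coefficients (possibly $h_m=0$) is \emph{ultra log-concave of order $m$} if the indices $j$ with $h_j>0$ form an interval and
$$\left(\frac{h_j}{\binom mj}\right)^2\ge\frac{h_{j-1}}{\binom m{j-1}}\cdot\frac{h_{j+1}}{\binom m{j+1}}\qquad\text{for }0<j<m.$$
The nonzero coefficients are then strictly log-concave, and in particular unimodal. When $m$ is the degree, these are Newton's inequalities for real-rooted polynomials.
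\smallskip

De Loera, Haws and K\"oppe~\cite[Conjecture 2]{DHK} conjectured that the $h^*$-vector of $P_M$ is unimodal for every matroid $M$. Knauer, Mart\'inez-Sandoval and Ram\'irez Alfons\'in~\cite{KMR} studied this question for lattice path matroids. They identified the polytopes of the \emph{snakes} $S(a_1,\dots,a_k)$ with order polytopes of zig-zag-chain posets, proved unimodality for $S(a,\dots,a)$ and $S(a,b)$~\cite[Theorem 4.9]{KMR}, and proposed general zig-zag-chain posets as the next case to examine.

Several other cases have been settled since. Real-rootedness is known for sparse paving matroids of rank two~\cite{FJS}, for wheels and whirls~\cite{CF}, and for the snakes $S(2,\dots,2)$~\cite{To}. Adiprasito and Zhang proved it for uniform matroids of rank three and for large uniform matroids of any fixed rank (see~\cite[Section 1]{Fu}). Fu~\cite{Fu} showed that it fails in general, but that ultra log-concavity holds in rank two. For order polytopes, Alexandersson and Jal~\cite{AJ} proved ultra log-concavity in width two, and Braun and Jal~\cite{BJ} proved real-rootedness for a subfamily of the width two posets. The Ehrhart positivity part of the conjecture is known for all lattice path matroids~\cite{FMP}. On the other hand, unimodality is not a consequence of the integer decomposition property~\cite{Fe}. To our knowledge, it has remained open for general snakes.
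\smallskip

In Section~\ref{sec:thin} we introduce the \emph{thin} lattice path matroids, those whose diagram contains no $2\times3$ or $3\times2$ rectangle. They include all direct sums of snakes. In Section~\ref{sec:main} we express their $h^*$-polynomials by divided differences (Theorem~\ref{thm:operators}) and prove our main result: \emph{the $h^*$-polynomial of every thin lattice path matroid is ultra log-concave} (Theorem~\ref{thm:main}).
\smallskip

In Section~\ref{sec:flows} we extend the result for snakes in a second direction. We give a positive formula for the $h^*$-polynomial of an arbitrary unit flow polytope (Theorem~\ref{thm:formula}) and deduce its ultra log-concavity (Theorem~\ref{thm:flows}). This gives an explicit formula and sharper inequalities for snakes (Corollary~\ref{cor:snakes}). It also gives the log-concave form of the Neggers--Stanley conjecture for all labeled strongly planar posets (Corollary~\ref{cor:planar}). Whether all flow polytopes have real-rooted $h^*$-polynomials is recorded as open in~\cite{BJ}, and we show that they do not (Theorem~\ref{thm:nonreal}). We do not settle the conjecture for all lattice path matroids; Section~\ref{sec:concluding} explains where our method stops.
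\smallskip

Our main tool is the theory of Lorentzian polynomials of Br\"and\'en and Huh~\cite{BH}. It was applied to $h^*$-polynomials in~\cite{AJ} and in~\cite{BFJ}, where ultra log-concavity is shown to be preserved by Cartesian products. Its use for counting integer flows comes from~\cite{HMMS,BLP}. The residue method in Section~\ref{sec:flows} is that of Baldoni and Vergne~\cite{BV}, and the operators in Section~\ref{sec:main} were suggested by the Fran\c con--Viennot encoding of permutations~\cite{FV}.

\section{Thin lattice path matroids}\label{sec:thin}

We record a lattice path with $n$ steps by a vector in $\{0,1\}^n$, where $1$ stands for a north step and $0$ for an east step. Let $U$ and $L$ be paths from the origin to a common endpoint, with $L$ nowhere above $U$. The region between them is the \emph{diagram} of the \emph{lattice path matroid (LPM)} $M[U,L]$, whose bases are the sets of north steps of the paths in this region~\cite{BMN}. The connected components are obtained by cutting the diagram where $U$ and $L$ meet, and $P_M$ is the product of their polytopes.

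Let $M=M[U,L]$ be connected with $n\ge2$, so that $\dim P_M=n-1$. Put
$$w_i=\sum_{j=1}^i(U_j-L_j)\qquad\text{for }1\le i\le n-1.$$
Then $w_i\ge1$, $w_1=w_{n-1}=1$ and $|w_{i+1}-w_i|\le1$. The line $x+y=i$ contains $w_i-1$ interior lattice points of the diagram. We shall use the following description.

\begin{thm}[{\cite[Theorem 4.1]{KMR}}]\label{thm:KMR}
For such an $M$, the number $L_{P_M}(t)$ counts the vectors $x\in\Z^{n-1}$ with
$$0\le x_i\le tw_i\quad(1\le i\le n-1),\qquad 0\le(-1)^{L_{i+1}}(x_{i+1}-x_i)\le t\quad(1\le i\le n-2).$$
\end{thm}

The matroid $M$ is a \emph{snake} if all $w_i$ equal $1$. We write $S(a_1,\dots,a_k)$ for the snake whose diagram consists of alternately horizontal and vertical runs of $a_1,\dots,a_k\ge2$ cells, with consecutive runs sharing a cell. Its polytope has dimension $a_1+\dots+a_k-k+1$. Apart from $U_{1,2}$, every snake has this form up to duality, and duality does not change $L_{P_M}$.

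An LPM, connected or not, is \emph{thin} if its diagram contains no $2\times3$ or $3\times2$ rectangle of cells. Equivalently, no two interior lattice points are at distance one. If $w_i,w_{i+1}\ge2$, then the interior points next to $L$ on the two corresponding lines are at distance one. Hence a connected thin LPM has $w_i\le2$ for all $i$, and $w_i=2$ forces $w_{i-1}=w_{i+1}=1$. Its diagram may contain any number of $2\times2$ squares, whereas that of a snake contains none.
\smallskip

Fix $t\ge 0$. Let $K_\le$ be the matrix indexed by $\{0,\dots,t\}$ whose $(y,y')$ entry is $1$ if $y\le y'$ and $0$ otherwise. Define $K_<$, $K_\ge$ and $K_>$ in the same way, and put
$$K_\oplus=K_\le+K_>,\qquad K_\diamond=K_\ge K_\le+K_<K_>.$$
All entries of $K_\oplus$ equal $1$, and
$$K_\diamond(y,y')=\big(\min(y,y')+1\big)+\big(t-\max(y,y')\big).$$

\begin{lem}\label{lem:word}
Let $M$ be a thin LPM with $d=\dim P_M\ge1$. There is a word $\omega_1\cdots\omega_c$ in the letters $\le,\ge,\oplus,\diamond$ such that, for every $t$, the number $L_{P_M}(t)$ is the sum of all entries of $K_{\omega_1}\cdots K_{\omega_c}$. Its length is $d-1$ if each $\diamond$ is counted twice.
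\end{lem}

\begin{proof}
Suppose first that $M$ is connected. In Theorem~\ref{thm:KMR}, the coordinates with $w_i=1$ range over $\{0,\dots,t\}$. If $w_i=w_{i+1}=1$, the condition linking $x_i$ and $x_{i+1}$ is $x_i\le x_{i+1}$ when $L_{i+1}=0$, and $x_i\ge x_{i+1}$ when $L_{i+1}=1$. If $w_i=2$, then $w_{i-1}=w_{i+1}=1$, so $L_i=0$ and $L_{i+1}=1$. The conditions on $x_i$ then reduce to
$$\max(x_{i-1},x_{i+1})\le x_i\le t+\min(x_{i-1},x_{i+1}),$$
which has $K_\diamond(x_{i-1},x_{i+1})$ solutions. This gives the word. In general, discard loops and coloops and join the words of the remaining components by the letter $\oplus$.
\end{proof}

\section{The $h^*$-vector of thin lattice path matroids}\label{sec:main}

\subsection{Lorentzian polynomials}
We collect what we need from~\cite{BH}. A set of exponent vectors is \emph{M-convex} if, for any two members $\gamma,\gamma'$ and any index $x$ with $\gamma_x>\gamma'_x$, there is an index $y$ with $\gamma_y<\gamma'_y$ such that $\gamma-e_x+e_y$ is a member. For instance, the integer points of a box with a prescribed coordinate sum form an M-convex set.

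A homogeneous polynomial of degree $m$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and the Hessian of each of its partial derivatives of order $m-2$ has at most one positive eigenvalue~\cite[Theorem 2.25]{BH}. We regard $0$ as Lorentzian. The \emph{normalization} $N$ is the linear map $x^\gamma\mapsto x^\gamma/\prod_i\gamma_i!$.

\begin{thm}[{\cite[Theorem 2.10, Example 2.26, Corollaries 2.11, 2.32 and 3.8]{BH}}]\label{thm:BH}\leavevmode
\begin{itemize}
\item[a)] Lorentzian polynomials are closed under products, partial derivatives, setting a variable to zero, and identifying variables.
\item[b)] The form $\sum_jh_js^{m-j}z^j$ is Lorentzian if and only if $\sum_jh_jz^j$ is ultra log-concave of order $m$.
\item[c)] If $N(f)$ and $N(g)$ are Lorentzian, then so is $N(fg)$.
\end{itemize}
\end{thm}

Let $\D$ be the class of polynomials $g$ such that $N(g)$ is Lorentzian. Write $[x^\ell]g$ for the coefficient of $x^\ell$ in $g$, and $\lfloor g/x^\ell\rfloor$ for the polynomial part of $g/x^\ell$. Put $E_\ell(x,y)=\sum_{f=0}^\ell x^fy^{\ell-f}$.

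\begin{lem}\label{lem:D}
The class $\D$ contains $x+y$ and $E_\ell(x,y)$. It is closed under products and under the maps $g\mapsto\lfloor g/x^\ell\rfloor$ and $g\mapsto[x^\ell]g$. If $g\in\D$ has degree at most one in each variable, then $g$ is Lorentzian.
\end{lem}

\begin{proof}
We have $N(E_\ell)=(x+y)^\ell/\ell!$. The polynomial $N(\lfloor g/x^\ell\rfloor)$ is the $\ell^{th}$ derivative of $N(g)$ with respect to $x$, and setting $x=0$ in it gives $N([x^\ell]g)$. In the last statement $N(g)=g$. Now apply Theorem~\ref{thm:BH}.
\end{proof}

\subsection{Transfer operators}
On polynomials in $X,Y,s,z$ we define two divided differences,
$$\partial_Yg=\frac{g(X,Y)-g(X,X)}{Y-X},\qquad\partial_Xg=\frac{g(X,Y)-g(Y,Y)}{X-Y}.$$
Thus $\partial_Y(X^pY^q)$ is the sum of the monomials $X^{p'}Y^{q'}$ of degree $p+q-1$ with $p'\ge p$, and $\partial_X(X^pY^q)$ is the sum of those with $p'<p$. Let $\xi$ and $\xi'$ denote multiplication by $(X+s)(Y+z)$ and by $(X+z)(Y+s)$, respectively. Put
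$$T_\le=\partial_Y\xi,\qquad T_<=\partial_Y\xi',\qquad T_\ge=\partial_X\xi',\qquad T_>=\partial_X\xi,$$
$$T_\oplus=T_\le+T_>,\qquad T_\diamond=T_\le T_\ge+T_>T_<.$$
The operator $T_\diamond$ raises degrees by two, and the others raise them by one.

\begin{thm}\label{thm:operators}
With the notation of Lemma~\ref{lem:word}, the polynomial $\phi=T_{\omega_c}\cdots T_{\omega_1}(1)$ is homogeneous of degree $d-1$, and $h^*_{P_M}(z)=\phi(0,0,1,z)$.
\end{thm}

\begin{proof}
Fix $0<z<1$, put $s=1$, and substitute
$$X=\frac{u-z}{1-u},\qquad Y=\frac{v-z}{1-v}.$$
Then
\begin{equation}\label{eq:mobius}
X+1=\frac{1-z}{1-u},\qquad X+z=\frac{(1-z)u}{1-u},\qquad X-Y=\frac{(1-z)(u-v)}{(1-u)(1-v)},
\end{equation}
and likewise for $Y+1$ and $Y+z$. Say that a form $\psi$ of degree $m$ \emph{represents} a function $f$ on $\N^2$ if, for $|u|,|v|<1$,
$$F(u,v):=\sum_{y,y^*\ge0}f(y,y^*)u^yv^{y^*}=\frac{\psi(X,Y,1,z)}{(1-z)^m(1-u)(1-v)}.$$
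The form $1$ represents the constant function $1$. Each of our matrices $K$ acts on functions by
$$(fK)(y',t-y')=\sum_{y=0}^tf(y,t-y)K(y,y').$$
Summing geometric progressions, the generating functions of $fK_\le$ and $fK_<$ are
$$\frac{uF(u,u)-vF(u,v)}{u-v}\qquad\text{and}\qquad u\,\frac{F(u,u)-F(u,v)}{u-v}.$$
By~\eqref{eq:mobius} they equal
$$\frac{(X+1)\,\partial_Y\big((Y+z)\psi\big)}{(1-z)^{m+1}(1-u)(1-v)}\qquad\text{and}\qquad\frac{(X+z)\,\partial_Y\big((Y+1)\psi\big)}{(1-z)^{m+1}(1-u)(1-v)}.$$
Since $\partial_Y$ commutes with multiplication by $X$, the forms $T_\le\psi$ and $T_<\psi$ represent $fK_\le$ and $fK_<$. Exchanging $u$ and $v$ gives the same statement for $\ge$ and $>$, and it follows for $\oplus$ and $\diamond$.

Hence $\phi$ represents $f=1K_{\omega_1}\cdots K_{\omega_c}$, and $\sum_yf(y,t-y)=L_{P_M}(t)$ by Lemma~\ref{lem:word}. Taking $u=v=z$, that is $X=Y=0$, we obtain
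$$\sum_{t\ge0}L_{P_M}(t)z^t=\frac{\phi(0,0,1,z)}{(1-z)^{d+1}}.\qedhere$$
\end{proof}

The operator $T_\diamond$ is a sum of two terms, and sums of Lorentzian polynomials need not be Lorentzian. We therefore compute it explicitly. For integers $p,q,p',q',i,j$ put
$$A=p+q'+1,\qquad B=p'+q+1,\qquad\kappa=\min(A,B)-\tfrac12\chi,$$
where $\chi=1$ if $i=j=1$ and $A=B$, and $\chi=0$ otherwise.

\begin{lem}\label{lem:kernel}
We have
$$T_\diamond(X^pY^q)=\sum\binom2i\binom2j\kappa\,s^iz^jX^{p'}Y^{q'},$$
where the sum is over $p',q',i,j\ge0$ with $p'+q'+i+j=p+q+2$.
\end{lem}

\begin{proof}
We have $T_\diamond=(\partial_Y\xi\partial_X+\partial_X\xi\partial_Y)\xi'$. Take the term $s^\lambda z^\mu X^{1-\lambda}Y^{1-\mu}$ of $\xi$, where $\lambda,\mu\in\{0,1\}$, and let $p'+q'+\lambda+\mu=p+q$. This term contributes
$$\#\{0\le p_1<p:\ p_1+1-\lambda\le p'\}=\min(p,p'+\lambda)$$
to the coefficient of $s^\lambda z^\mu X^{p'}Y^{q'}$ in $\partial_Y\xi\partial_X(X^pY^q)$. By symmetry it contributes $\min(q,q'+\mu)$ to the same coefficient in $\partial_X\xi\partial_Y(X^pY^q)$. Since $p+q=(p'+\lambda)+(q'+\mu)$, these two numbers add up to $\min(p+q'+\mu,\ p'+q+\lambda)$.

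Now include the term $s^{1-\lambda'}z^{1-\mu'}X^{\mu'}Y^{\lambda'}$ of $\xi'$. The coefficient of $s^iz^jX^{p'}Y^{q'}$ in $T_\diamond(X^pY^q)$ is the sum of
$$\min(A+\mu+\mu'-1,\ B+\lambda+\lambda'-1)$$
over the $\lambda,\lambda',\mu,\mu'\in\{0,1\}$ with $i=1+\lambda-\lambda'$ and $j=1+\mu-\mu'$. The shift of $A$ is $0$ if $j\in\{0,2\}$, and takes both values $\pm1$ if $j=1$. The shift of $B$ depends on $i$ in the same way.

Note that $A-B\equiv i+j\pmod2$. If $A\ne B$, the shifts therefore never reverse the order of $A$ and $B$, and the sum is $\binom2i\binom2j\min(A,B)$. If $A=B$, then either $i,j\in\{0,2\}$ and the sum is $A$, or $i=j=1$ and the sum is $3(A-1)+(A+1)=4A-2$.
\end{proof}

\begin{lem}\label{lem:symbol}
For every $\ell\ge0$ the class $\D$ contains
$$\Sigma_\ell=\sum\kappa\;X_0^{\ell-p}\,Y_0^{\ell-q}\,X^{p'}Y^{q'}\prod_{a\in I}s_a\prod_{b\in J}z_b.$$
The sum is over $0\le p,q\le\ell$, $p',q'\ge0$ and $I,J\subseteq\{1,2\}$ with $p'+q'+i+j=p+q+2$, where $i=|I|$ and $j=|J|$.
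\end{lem}

\begin{proof}
Every displayed coefficient is positive. So the support is the set of integer points with coordinate sum $2\ell+2$ in the box $[0,\ell]^2\times[0,\infty)^2\times[0,1]^4$, and it is M-convex.

Let $\gamma$ be an exponent vector of degree $2\ell$. The $(x,y)$ entry of the Hessian $H$ of the $\gamma^{th}$ derivative of $N(\Sigma_\ell)$ is the coefficient of $\Sigma_\ell$ at $\gamma+e_x+e_y$. We may assume that $\gamma$ lies in the box, and we discard the variables whose exponent in $\gamma$ is already maximal, since their rows vanish. It suffices to show that $\eta^TH\eta\le0$ whenever $\sum_x\eta_x=0$.

From now on $A,B,i,j$ denote the values at $\gamma$. We have $A,B\ge1$, and $\delta=A-B$ has the parity of $i+j$. By the symmetry $X_0\leftrightarrow Y_0$, $X\leftrightarrow Y$ we may assume $\delta\ge0$. Raising the exponent of $X_0$ or $X$ lowers $A-B$ by one, raising that of $Y_0$ or $Y$ increases it by one, and the other variables do not affect it. Let $\alpha,\beta,\sigma,\tau$ be the sums of the coordinates of $\eta$ over the remaining variables in
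$$\{X_0,X\},\qquad\{Y_0,Y\},\qquad\{s_1,s_2\},\qquad\{z_1,z_2\},$$
respectively. Put $\rho=\sigma+\tau$, so that $\alpha+\beta+\rho=0$. Let $\Theta$ be the sum of $\eta_x^2$ over the remaining variables among $s_1,s_2,z_1,z_2$. Then $\Theta\ge(\sigma^2+\tau^2)/2$.

Write $\kappa=B-\theta$, where $\theta=\max(B-A,0)+\chi/2$. The entry $H_{xy}$ equals $\kappa(\gamma+e_x+e_y)$, except that a diagonal entry is $0$ when $\gamma+2e_x$ leaves the box. If $x$ is one of $s_1,s_2,z_1,z_2$, the value so removed is $B\ge1$. If $x$ is $X_0$ or $Y_0$, the value removed is nonnegative: at that point one of the two arguments of the minimum is at least $0$ and the other is at least $1$. Since $B$ is an affine function of the exponents, it contributes nothing to $\eta^TH\eta$ when $\sum_x\eta_x=0$. Therefore
$$-\eta^TH\eta\ \ge\ \Omega+\Theta,\qquad\text{where }\ \Omega=\sum_{x,y}\theta(\gamma+e_x+e_y)\,\eta_x\eta_y.$$
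We check that $\Omega+\Theta\ge0$ in each case.
\begin{itemize}
\item If $\delta\ge2$, then $\Omega$ is $0$ or $\alpha^2/2$.
\item If $\delta=1$, then $\Omega$ is $\alpha^2+\alpha\sigma$ for $(i,j)=(0,1)$, it is $\alpha^2+\alpha\tau$ for $(i,j)=(1,0)$, and it is $\alpha^2$ otherwise. Adding $(\sigma^2+\tau^2)/2$ gives a nonnegative number.
\item If $\delta=0$ and $(i,j)=(0,0)$, then $\Omega=2\alpha^2+2\alpha\rho+\sigma\tau$. Hence $\Omega+\Theta\ge2(\alpha+\rho/2)^2$.
\item If $\delta=0$ and $i+j\ge2$, then at most two of $s_1,s_2,z_1,z_2$ remain, so $\Theta\ge\rho^2/2$. For $(i,j)=(1,1)$ we have $\Omega=2\alpha^2+2\alpha\rho+\alpha\beta=\alpha^2+\alpha\rho$, and otherwise $\Omega=2\alpha^2+2\alpha\rho$. In both cases $\Omega+\rho^2/2\ge0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Application: ultra log-concavity}

\begin{thm}\label{thm:main}
Let $M$ be a thin LPM with $d=\dim P_M\ge1$. Then $h^*_{P_M}$ is ultra log-concave of order $d-1$. In particular, the $h^*$-vector of every snake, and of every direct sum of snakes, is log-concave and unimodal.
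\end{thm}

\begin{proof}
A \emph{lift} of $\psi(X,Y,s,z)$ is a polynomial $g\in\D$ in $X,Y$ and further variables $s_a,z_b$, of degree at most one in each $s_a$ and $z_b$, that becomes $\psi$ when all $s_a$ are set to $s$ and all $z_b$ to $z$. The polynomial $1$ has a lift. Suppose that $\psi$ has a lift $g$, and let $\ell\ge\deg g$. By Lemma~\ref{lem:D} we have the following.
\begin{itemize}
\item The polynomials $\xi\psi$ and $\xi'\psi$ have the lifts $(X+s_a)(Y+z_b)g$ and $(X+z_b)(Y+s_a)g$, where $s_a,z_b$ are new variables.
\item The polynomial $\partial_Y\psi$ has the lift $\lfloor gE_\ell(X,Y)/Y^{\ell+1}\rfloor$, and $\partial_X\psi$ has the symmetric one.
\item The polynomial $\psi(Y,Y,s,z)$ has the lift $[X^\ell]\big(gE_\ell(X,Y)\big)$. Hence $(\partial_X+\partial_Y)\psi=\partial_Y\big(\psi(Y,Y,s,z)\big)$ has a lift.
\item By Lemmas~\ref{lem:kernel} and~\ref{lem:symbol}, the polynomial $T_\diamond\psi$ has the lift
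$$[X_0^\ell Y_0^\ell]\big(g(X_0,Y_0)\,\Sigma_\ell\big),$$
where the variables $s_1,s_2,z_1,z_2$ of $\Sigma_\ell$ are taken to be new.
\end{itemize}
So each of $T_\le,T_\ge,T_\oplus,T_\diamond$ preserves the existence of a lift, and the polynomial $\phi$ of Theorem~\ref{thm:operators} has a lift $g$. The polynomial $[X^0Y^0]g$ lies in $\D$ and has degree at most one in each variable, so it is Lorentzian. After identifying variables, $\phi(0,0,s,z)$ is a Lorentzian form of degree $d-1$. We conclude by Theorems~\ref{thm:operators} and~\ref{thm:BH}~b).
\end{proof}

\begin{examp}
The diagram of $U_{2,4}$ is a $2\times2$ square, and its word is $\diamond$. Lemma~\ref{lem:kernel} gives $T_\diamond(1)=(X+Y+s+z)^2$. Thus the octahedron has $h^*$-polynomial $(1+z)^2$, and equality holds in Theorem~\ref{thm:main}. Two such squares overlapping in a corner cell give the word $\diamond\diamond$, and the $h^*$-polynomial is $1+12z+28z^2+12z^3+z^4$.
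\end{examp}

\section{Flow polytopes}\label{sec:flows}

A \emph{network} is a directed multigraph $G$ on the vertices $0,1,\dots,n+1$, with nonempty edge set $E$, such that every edge $uv$ has $u<v$ and each \emph{inner} vertex $1,\dots,n$ has positive in-degree $\indeg(v)$ and out-degree $\outdeg(v)$. A \emph{flow of value $t$} is a function $E\to\R_{\ge0}$ that is conserved at the inner vertices and sends a total of $t$ out of the vertex $0$. The flows of value $1$ form the \emph{unit flow polytope} $F_G$, a lattice polytope of dimension $d=|E|-n-1$.

Let $E^\circ$ be the set of edges joining two inner vertices. For $\mathbf b\in\Z^n$, the \emph{Kostant partition function} $\mathcal K(\mathbf b)$ counts the functions $E^\circ\to\N$ whose outflow minus inflow at $v$ is $b_v$ for every inner vertex $v$.

\subsection{A formula for the $h^*$-polynomial}
To treat labeled posets later, we allow some of the inequalities to be strict. For $S\subseteq E$, let $L_{G,S}(t)$ count the integer flows of value $t$ that are positive on $S$. Let $\sigma$ be the number of edges of $S$ leaving $0$. For an inner vertex $v$, let $c_v$ be the number of edges of $S$ leaving $v$ minus the number entering $v$, and put
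$$\alpha_v=\indeg(v)-1+c_v,\qquad\beta_v=\outdeg(v)-1-c_v.$$
Call $S$ \emph{admissible} if all $\alpha_v$ and $\beta_v$ are nonnegative. The empty set is admissible, and $L_{G,\emptyset}=L_{F_G}$. We write $\CT$ for the constant term in $y_1,\dots,y_n$, where each factor $1/(1-y_u/y_v)$ with $u<v$ is expanded in powers of $y_u/y_v$.

\begin{thm}\label{thm:formula}
If $S$ is admissible, then
$$\sum_{t\ge0}L_{G,S}(t)z^t=\frac{z^\sigma H(z)}{(1-z)^{d+1}},$$
where
\begin{align}
H(z)&=\CT\prod_{v=1}^n\frac{(y_v+z)^{\alpha_v}(y_v+1)^{\beta_v}}{y_v^{\indeg(v)-1}}\prod_{uv\in E^\circ}\frac1{1-y_u/y_v}\label{eq:ct}\\
&=\sum_{\mathbf i,\mathbf j\in\N^n}\mathcal K(\mathbf i-\mathbf j-\mathbf c)\prod_{v=1}^n\binom{\alpha_v}{i_v}\binom{\beta_v}{j_v}z^{i_v}.\label{eq:sum}
\end{align}
In particular, $h^*_{F_G}=H$ when $S=\emptyset$.
\end{thm}

\begin{proof}
Fix $0<z<r_1<\dots<r_n<1$. Put $x_0=z$ and $x_{n+1}=1$, and let $|x_v|=r_v$ for the inner vertices. To an edge $uv$ attach the series $\sum_f(x_u/x_v)^f$, taken over $f\ge1$ if $uv\in S$ and over $f\ge0$ otherwise. Its sum is $x_u/(x_v-x_u)$ in the first case and $x_v/(x_v-x_u)$ in the second.

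The product of these series converges absolutely, and its constant term in $x_1,\dots,x_n$ is $\sum_tL_{G,S}(t)z^t$. An inner variable $x_v$ occurs in exactly $\alpha_v+1$ of the numerators. Hence
$$\sum_{t\ge0}L_{G,S}(t)z^t=\frac{z^\sigma}{(2\pi i)^n}\oint\cdots\oint\ \prod_{uv\in E}\frac1{x_v-x_u}\ \prod_{v=1}^nx_v^{\alpha_v}\,dx_v.$$
Substitute $x_v=(y_v+z)/(y_v+1)$, with $y_0=0$. For $0\le u,v\le n$ we have
$$x_v-x_u=\frac{(1-z)(y_v-y_u)}{(y_u+1)(y_v+1)},\qquad1-x_u=\frac{1-z}{y_u+1},$$
and $dx_v=(1-z)(y_v+1)^{-2}\,dy_v$. The factor $y_v+1$ thus appears with exponent $\indeg(v)+\outdeg(v)-\alpha_v-2=\beta_v$, and $1-z$ appears with exponent $n-|E|=-(d+1)$. The integrand becomes
$$\frac1{(1-z)^{d+1}}\prod_{uv\in E,\ v\le n}\frac1{y_v-y_u}\ \prod_{v=1}^n(y_v+z)^{\alpha_v}(y_v+1)^{\beta_v}\,dy_v.$$

The new contours are positively oriented nested circles around $0$, with that of $y_1$ innermost. Since $S$ is admissible, the only poles are at $y_v=0$ and $y_u=y_v$. Choose $\rho_1<\dots<\rho_n$ so small that the circle of radius $\rho_n$ about $0$ lies inside the first contour. For $v=1,\dots,n$ in turn, shrink the $v^{th}$ contour to $|y_v|=\rho_v$. No pole is crossed, because $0$ and the $y_u$ with $u<v$ lie inside the new circle, while the $y_u$ with $u>v$ lie outside the old one. Writing $1/(y_v-y_u)=y_v^{-1}/(1-y_u/y_v)$ now gives~\eqref{eq:ct}. The binomial theorem gives~\eqref{eq:sum}.
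\end{proof}

\begin{thm}\label{thm:flows}
If $S$ is admissible, then $H$ is ultra log-concave of order $d+1-\outdeg(0)$. In particular, for every network $G$ the polynomial $h^*_{F_G}$ is ultra log-concave of order
$$d+1-\max\big(\outdeg(0),\indeg(n+1)\big).$$
\end{thm}

\begin{proof}
Since $G$ is acyclic, only finitely many functions on $E^\circ$ are counted in~\eqref{eq:sum}. Let $\ell$ be an upper bound for their values. By Lemma~\ref{lem:D}, the class $\D$ contains
$$g=\prod_{v=1}^n\Bigg(\prod_{a=1}^{\alpha_v}(y_v+z_{v,a})\prod_{b=1}^{\beta_v}(y_v+s_{v,b})\Bigg)\prod_{uv\in E^\circ}E_\ell(y_u,y_v).$$
Let $\mu_v=\indeg(v)-1+\ell k_v$, where $k_v$ is the number of edges of $E^\circ$ entering $v$. The coefficient of $\prod_vy_v^{\mu_v}$ in $g$ lies in $\D$ and has degree at most one in each variable, so it is Lorentzian. Its degree is
$$\sum_{v=1}^n\big(\alpha_v+\beta_v-\indeg(v)+1\big)=\sum_{v=1}^n\big(\outdeg(v)-1\big)=d+1-\outdeg(0).$$
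Setting all $z_{v,a}=z$ and all $s_{v,b}=s$ gives a Lorentzian form, which by~\eqref{eq:ct} equals $H(z)$ at $s=1$. This proves the first claim. For the second, take $S=\emptyset$ and note that reversing all edges does not change $F_G$.
\end{proof}

\subsection{Application: a formula for snakes}

\begin{cor}\label{cor:snakes}
Let $M=S(a_1,\dots,a_k)$ and $d=a_1+\dots+a_k-k+1$. Then
$$h^*_{P_M}(z)=\CT\ \frac{\prod_{i=1}^{k-1}(1+z/y_i)^{a_i-1}(1+y_i)^{a_{i+1}-1}}{\prod_{i=2}^{k-1}(1-y_{i-1}/y_i)^{a_i-1}\ \prod_{i=2}^{k-2}(1-y_{i-1}/y_{i+1})},$$
and this polynomial is ultra log-concave of order $d-\max(a_1,a_k)$.
\end{cor}

\begin{proof}
Let $G$ be the network on $0,\dots,k$ with $a_i-1$ parallel edges from $i-1$ to $i$ for $1\le i\le k$, and one further edge $e_i$ from $\max(i-1,0)$ to $\min(i+1,k)$ for $0\le i\le k$. The edges leaving the set $\{0,\dots,i-1\}$ are $e_{i-1}$, $e_i$ and the $i^{th}$ group of parallel edges. A nonnegative function on the edges is a flow of value $t$ exactly when it sums to $t$ on each of these $k$ cuts.

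By Theorem~\ref{thm:KMR}, $L_{P_M}(t)$ counts the sequences in $\{0,\dots,t\}^d$ formed by alternately weakly increasing and weakly decreasing runs of $a_1,\dots,a_k$ entries, with consecutive runs sharing an entry. Let $x^{(0)},\dots,x^{(k)}$ be the entries at the ends of the runs. Give $e_i$ the value $x^{(i)}$ for even $i$ and $t-x^{(i)}$ for odd $i$. Give the $i^{th}$ group of parallel edges the absolute differences of consecutive entries of the $i^{th}$ run. This is a bijection onto the integer flows of value $t$, so $L_{P_M}=L_{F_G}$.

The inner vertex $i$ has in-degree $a_i$ and out-degree $a_{i+1}$, while $\outdeg(0)=a_1+1$ and $\indeg(k)=a_k+1$. Now apply Theorems~\ref{thm:formula} and~\ref{thm:flows}.
\end{proof}

\begin{examp}
For $S(a,b)$ the formula gives $\sum_j\binom{a-1}j\binom{b-1}jz^j$. For $S(3,2,3)$ it gives
$$(1+2z)^2+(2z+z^2)(2+z)+z^2=1+8z+9z^2+z^3.$$
\end{examp}

\begin{rem}
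The smallest dilation of $P_{S(a_1,\dots,a_k)}$ with a relative interior lattice point has factor $1+\max_ia_i$, so $h^*$ has degree $d-\max_ia_i$. Corollary~\ref{cor:snakes} therefore gives the full Newton inequalities whenever the first or the last run is a longest one. This covers both families of~\cite[Theorem 4.9]{KMR}. For $S(2,\dots,2)$ these are the inequalities that Torres~\cite{To} derived from real-rootedness.
\end{rem}

\subsection{Application: planar posets}
Let $P$ be a poset with $d\ge1$ elements, and let $\omega:P\to\{1,\dots,d\}$ be a bijection. The \emph{Eulerian polynomial} $W_{P,\omega}$ counts the linear extensions of $P$, read as words in the labels, by their number of descents. By~\cite[Section 3.15]{EC1}, the coefficient of $z^t$ in $W_{P,\omega}(z)/(1-z)^{d+1}$ counts the order-preserving maps $P\to\{0,\dots,t\}$ that are strict on every cover relation $p\lessdot q$ with $\omega(p)>\omega(q)$.

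The poset $P$ is \emph{strongly planar} if, after adjoining a minimum $\hat0$ and a maximum $\hat1$, its Hasse diagram has an upward drawing without crossings.

\begin{cor}\label{cor:planar}
If $P$ is strongly planar, then $W_{P,\omega}$ is ultra log-concave of order $d-1$ for every labeling $\omega$.
\end{cor}

\begin{proof}
We use the following construction from~\cite[Section 3]{MMS}. The bounded faces of the drawing, together with the regions to its left and to its right, are the vertices of a network $G$. Each cover relation gives an edge, directed from left to right. The edges entering and leaving a bounded face correspond to two saturated chains with the same endpoints. Taking differences along cover relations is a bijection from the order-preserving integer maps with $\hat0\mapsto0$ and $\hat1\mapsto t$ to the integer flows of value $t$. In particular, $\dim F_G=d$.

Put $\omega(\hat0)=0$ and $\omega(\hat1)=d+1$, and let $S$ consist of the cover relations along which $\omega$ decreases. If $\alpha_v$ or $\beta_v$ were negative, then $\omega$ would decrease at every step of one of the two chains of the face $v$ and increase at every step of the other. This is impossible, so $S$ is admissible and $W_{P,\omega}=z^\sigma H$.

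The edges leaving $0$ correspond to a chain from $\hat0$ to $\hat1$ whose first and last steps are not in $S$. Hence $\sigma\le\outdeg(0)-2$. The homogenization of $W_{P,\omega}$ in degree $d-1$ is thus the Lorentzian form found in Theorem~\ref{thm:flows}, multiplied by $z^\sigma s^{\outdeg(0)-2-\sigma}$. It is Lorentzian by Theorem~\ref{thm:BH}~a).
\end{proof}

The cell poset of a skew shape is strongly planar. So, for example, the numbers of standard Young tableaux of a given skew shape with $0,1,2,\dots$ descents form an ultra log-concave sequence.

\subsection{Application: non-real roots}
Real-rootedness of $W_{P,\omega}$ fails in general, by examples of Br\"and\'en~\cite{Br} and, for natural labelings, of Stembridge~\cite{Ste}. We show that it also fails for flow polytopes, so it cannot replace ultra log-concavity in Theorem~\ref{thm:flows}. As in~\cite{Br,Fu}, we pass to a limit involving Bessel functions, and as in~\cite{Fu} we use the Laguerre inequality.

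For integers $m,b\ge1$, let $G_{m,b}$ be the network on $0,\dots,4$ with the following edges.
$$\begin{array}{c|ccccccc}
\text{edge}&01&12&13&02&24&03&34\\\hline
\text{multiplicity}&4&1&1&m+b&m+1&m&m+b+3
\end{array}$$
It is the network of a strongly planar poset, namely two chains $p_1<p_2<\cdots$ and $q_1<q_2<\cdots$ with $2m+b+3$ elements each and the further relations $p_{m+b}<q_{m+1}<p_{m+b+4}$.

\begin{thm}\label{thm:nonreal}
For every sufficiently large $b$, and every $m$ sufficiently large in terms of $b$, the $h^*$-polynomial of $F_{G_{m,b}}$ has a non-real root.
\end{thm}

\begin{proof}
By~\eqref{eq:sum}, the polynomial in question is $h=\sum_{f+g\le3}C_{f+g}A_fB_g$, where $f,g\ge0$ are the values on the edges $12$ and $13$, and
$$C_r=\binom3rz^r+\binom3{r+1}z^{r+1},\qquad A_f=\sum_i\binom{m+b}i\binom m{i+f}z^i,$$
$$B_g=\sum_i\binom mi\binom{m+b+2}{i+g}z^i.$$
Let $\Lambda_\nu(w)=\sum_{l\ge0}w^l/(l!\,(l+\nu)!)$. Put $z=m^2/w$, and let $m\to\infty$ with $b$ fixed. Reading $A_f$ and $B_g$ from the top coefficient down, we find that, coefficientwise in $w$,
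$$\frac{A_f}{z^{m-f}m^{b+f}}\longrightarrow\Lambda_{b+f}(w),\qquad\frac{B_g}{z^mm^{b+2-g}}\longrightarrow\Lambda_{b+2-g}(w).$$
Moreover, $m^{2-r}z^{-3}C_r$ tends to $1$ for $r=2$ and to $0$ for $r=0,1,3$. So the polynomials $R_m(w)=m^{-2b}z^{-2m-3}h(z)$ converge coefficientwise to
$$R=\Lambda_b^2+w\Lambda_{b+1}^2+w^2\Lambda_{b+2}^2.$$

Suppose that $h$ is real-rooted for infinitely many $m$. For these $m$ we have $R_m=R_m(0)\prod_i(1+\rho_iw)$ with $\rho_i\ge0$, and both $R_m(0)$ and $\sum_i\rho_i$ are bounded. The coefficient of $w^l$ is at most $R_m(0)(\sum_i\rho_i)^l/l!$, so the convergence is locally uniform. The Laguerre inequality $(R_m')^2-R_mR_m''\ge0$ on $\R$ therefore passes to $R$.

Put $\nu=b+1$, $y=\Lambda_\nu$ and $p=wy'$. From the series we get
$$\Lambda_b=\nu y+p,\qquad w\Lambda_{b+2}=p,\qquad wp'=wy-\nu p.$$
Hence
$$R=(\nu y+p)^2+wy^2+p^2,\qquad wR'=(2\nu+1)wy^2+6wyp-2\nu p^2.$$
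At a zero of $y$ this gives $R=2p^2$, $wR'=-2\nu p^2$ and $w^2R''=(6w+4\nu^2+2\nu)p^2$. So at such a point
\begin{equation}\label{eq:laguerre}
w^2\big((R')^2-RR''\big)=-4p^4\,(3w+\nu^2+\nu).
\end{equation}
Now $\Lambda_\nu(-x^2/4)=(x/2)^{-\nu}J_\nu(x)$, where $J_\nu$ is the Bessel function. Its first positive zero $j_\nu$ is simple, and $j_\nu/\nu\to1$ as $\nu\to\infty$~\cite[Chapter XV]{Wa}. For large $\nu$, the right side of~\eqref{eq:laguerre} is therefore negative at $w=-j_\nu^2/4$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:main} settles the conjecture of De Loera, Haws and K\"oppe for all snakes, and hence the unimodality question for zig-zag-chain posets raised in~\cite{KMR}. It also covers the direct sums of snakes $S(a,\dots,a)$, which were left open there.

The natural next statement is that \emph{every} lattice path matroid has a log-concave $h^*$-vector. This would include all uniform matroids, and we have neither proved nor disproved it. The polynomial $\phi$ of Theorem~\ref{thm:operators} can be defined for any connected LPM, as the form representing the number of solutions in Theorem~\ref{thm:KMR} with a given last coordinate. But it need not have a lift. For $U_{2,6}$ that number is $\binom{2y+y^*+4}4-5\binom{y+3}4$, and $\phi$ contains the monomials $Xz^3$ and $Y^2z^2$ but not $Yz^3$. Its support is therefore not M-convex, and wider diagrams require a different invariant.

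Two finer questions also remain open. We do not know whether the order in Theorems~\ref{thm:main} and~\ref{thm:flows} can always be lowered to the degree of $h^*$. Nor do we know whether all snakes have real-rooted $h^*$-polynomials. By Theorem~\ref{thm:nonreal}, a proof of this would have to use more than the planarity of their posets.

\end{document}
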